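# Continuity of Functional Transducers: The Case of Burnside Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** A function on words is continuous for a variety of languages if inverse images under it preserve that variety. Cadilhac, Carton, and Paperman proved that continuity of rational functions is decidable for nine classical varieties. They conjectured that it may be undecidable for some Burnside varieties, those defined by an identity $x^n=x^{n+m}$.

We prove that it is decidable for all $n\ge15$ and $m\ge1$. We also give a variety with decidable separation and undecidable continuity. Small values of $n$, including the identity $x^2=x^3$, remain open.

## 1. Introduction

A function $f\colon A^*\to B^*$ is *$\mathcal V$-continuous* if $f^{-1}(L)$ belongs to the variety $\mathcal V$ whenever $L$ does. This property was studied by Reutenauer and Schützenberger [14] and, from a topological viewpoint, by Pin and Silva [12]. It also underlies the description of the subsequential functions computable in $\mathrm{AC}^0$ [3].

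The main theorem of Cadilhac, Carton, and Paperman [2] states that continuity of rational functions is decidable for $\mathcal J$, $\mathcal R$, $\mathcal L$, $\mathcal{DA}$, $\mathcal A$, $\mathcal Com$, $\mathcal Ab$, $\mathcal G_{\rm sol}$, and $\mathcal G$. Their approach rests on equalizer sets, which can be undecidable for Burnside varieties. This led them to conjecture that continuity may be undecidable for some of these varieties, with $x^2=x^3$ as their example, and that no unified decision method exists.

Write $\mathcal B_{n,m}$ for the variety defined by $x^n=x^{n+m}$. Its word problem is decidable for $n\ge3$, by work of de Luca and Varricchio [4], McCammond [9], do Lago [5], and Guba [7]; see [6] for a survey. Continuity involves infinitely many instances of the word problem at once, and the identity may be applied in them to arbitrarily long words.

We address three questions.

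- Is continuity decidable for Burnside varieties? We show in Section 5:

  **Theorem 1.1.** *It is decidable, given $n\ge15$, $m\ge1$, and an unambiguous transducer, whether the transducer realizes a $\mathcal B_{n,m}$-continuous function.*

- Can the input and output varieties differ? Following [2], call $f$ *$(\mathcal V,\mathcal W)$-continuous* if $f^{-1}$ maps $\mathcal W$ into $\mathcal V$. Theorem 1.1 is a special case of the following.

  **Theorem 1.2.** *Let $n\ge15$ and $m\ge1$. Let $\mathcal V$ be defined by finitely many identities $I=I'$ between words, where each $I$ is a product of $n$ possibly empty words without repeated variables. Then $(\mathcal V,\mathcal B_{n,m})$-continuity of rational functions is decidable, uniformly in all these data.*

- Does decidability of continuity follow from that of membership or separation? We show in Section 4:

  **Theorem 1.3.** *There is a variety with decidable separation for which continuity of unary subsequential functions is undecidable.*

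To prove Theorem 1.2, we evaluate the transducer on inputs whose outputs have no accidental long repetitions, in the spirit of small cancellation theory. On these inputs the identity can be applied to a long word in only one place. We then show that all its other applications have bounded length, for every input. This yields finite certificates of continuity.

## 2. Preliminaries

We refer to [1] for transducers and to [8] for combinatorics on words.

**Words.** A *cut* is a position between letters or at an end of a word. We write $\gamma^\infty$ for the two-sided infinite repetition of $\gamma$. The theorem of Fine and Wilf is used in this form: if $\gamma$ is primitive and a factor of $\gamma^\infty$ of length at least $|\gamma|+p$ has period $p$, then $|\gamma|$ divides $p$. We use mirror images of our statements without comment.

Fix one of Thue's infinite square-free words over $\{1,2,3\}$, and let $\Sigma=\{1,2,3\}\times\{0,1\}$. A *random square-free word* of length $\lambda$ is its prefix of length $\lambda$, decorated with independent fair bits. A given word of length $t$ occurs in it with probability at most $\lambda2^{-t}$. Some word of length $t$ occurs twice in it with probability at most $\lambda^22^{-t}$.

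**Transducers and tracks.** Rational functions are the partial functions realized by unambiguous transducers. Their equivalence is decidable, and inverse images of regular languages under them are effectively regular.

A *track* on a finite directed graph labels the edges by words of $B^*$. It extends to paths by concatenation. When the graph has a base vertex, a *loop* is a possibly empty path from that vertex to itself.

**Varieties.** From now on, fix $n\ge15$ and $m\ge1$. Let $\sim$ be the congruence on $B^*$ generated by all pairs $(x^n,x^{n+m})$. The languages of $\mathcal B_{n,m}$ are the regular unions of $\sim$-classes. *Separation* for $\mathcal V$ asks whether some language of $\mathcal V$ contains one given regular language and is disjoint from another.

## 3. Continuity: The rewriting approach

### 3.1. The Normal Form Lemma: Deleting periods

The following rewriting system is a variant of those in [5, 7]. We claim no novelty for this subsection, but include proofs because we need the precise statements. The first lemma is a weak form of a theorem of Mignosi, Restivo, and Salemi [10].

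**Lemma 3.1.** *If every suffix of a right-infinite word begins with a cube of period at most $\ell$, then the word is ultimately periodic with period at most $\ell$.*

*Proof.* Let $p(i)$ be the least period of a cube starting at cut $i$. Choose $i$ maximizing $p=p(i)$; the root of that cube is primitive. Suppose $q=p(i+p)<p$. By Fine and Wilf, $3q<p+q$. The cube at $i+p$ therefore lies within $[i+p,i+3p]$ and also occurs at $i$, a contradiction. Thus $p(i+p)=p$, and we iterate. ∎

Consequently, for primitive $\gamma$, the word $\gamma^\infty$ has a cut at which no cube of period less than $|\gamma|$ starts, and one at which none ends. These *good* starting and ending cuts recur every $|\gamma|$ letters.

**Definition 3.2.** We proceed by induction on the length $g$ of a primitive word $\gamma$. It is *admissible* if $\gamma^\infty$ contains no redex of period less than $g$. In that case:

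- *Trimming* a factor of $\gamma^\infty$ deletes its first letter $a$, provided it has a prefix $ah$ where $h$ is a pump of period $\alpha<g$ and $ah$ has period $\alpha$. Last letters are trimmed symmetrically.
- A *pump of period $g$*, with root $\gamma$, is obtained by zero or more trimmings from a factor of $\gamma^\infty$ of length at least $ng$.
- A *redex of period $g$* is a factor $r$ of $\gamma^\infty$ that becomes such a pump $s$ when $mg$ consecutive letters are deleted. It gives the rule $r\to s$.

The *reduct* $s$ does not depend on which letters are deleted. It is both a prefix and a suffix of $r$.

**Lemma 3.3.** *Let $s$ be a pump of period $g$ with root $\gamma$.*

1. *$|s|>(n-2)g\ge13g$.*
2. *Every factor of $\gamma^\infty$ containing $s$ is a pump.*
3. *If $r\to s$ is a rule, then $r\sim s$.*

*Proof.* (1) By induction, a cube of smaller period starts at every letter trimmed on the left. Trimming thus cannot pass a good cut, and removes fewer than $g$ letters at each end.

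(2) Enlarge the initial factor to contain the given one, and omit the trimmings of letters inside the latter.

(3) Use induction on $g$, then on the number of trimmings. The claim is clear without trimming. Suppose $s$ is trimmed from $as$ using $h$. By induction, $as\sim ar$. The redex of $h$ has the form $uah$, so $uah\sim h$. As $h$ is a prefix of $s$ and $r$, we get $s\sim uas\sim uar\sim r$. ∎

These notions are effective, since a redex of smaller period in $\gamma^\infty$ is shorter than $2g$.

**Lemma 3.4 (Normal Form Lemma).**

1. *For each $\ell\le\infty$, the rules of period at most $\ell$ are confluent.*
2. *If $w\to w'$ and $w$ contains a pump of period at least $\beta$, then so does $w'$.*
3. *Two words are $\sim$-equivalent iff they have the same normal form under all rules.*

*Proof.* (Points 1 and 2.) Consider a redex $r$ of period $\alpha$, with reduct $s$, overlapping a pump $t$ of period $\beta\ge\alpha$. If they share at least $\alpha+\beta$ letters, then $\alpha=\beta$ and their union has this period. If $t$ is a redex, the two reductions then give the same word.

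Otherwise neither contains the other, by their lengths and admissibility. Say $r=po$ and $t=oq$, with $|o|<2\beta$. If $|o|\le|s|$, then $t$ is a suffix of $sq$. If $|o|>|s|$, then $\alpha<\beta$ and $sq$ is obtained from $t$ by trimming. This proves (2), the case of a rule of period at least $\beta$ being trivial.

If $t$ is a redex with reduct $oq'$, the same argument applies to $oq'$. Hence $sq\to sq'$, while also $poq'\to sq'$. The rules shorten words, so this proves (1).

(Point 3.) It suffices to show that $x^n$ and $x^{n+m}$ have the same normal form. We use induction on $|x|$. This is immediate if $x$ is admissible, and follows by induction if $x$ is imprimitive or reducible.

Otherwise $x^\infty$ contains a redex $r$ of period $\alpha<|x|$, and $|r|<|x|+\alpha$. Thus $m\alpha<|x|$. The translates of $r$ by multiples of $|x|$ overlap in fewer than $\alpha$ letters, so they can be reduced independently.

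- If $r$ is a factor of $xx$, write $x=px'q$, where $qp$ has length $m\alpha$ and lies inside $r$.
- If not, $r$ contains $x$ and lies in $xxx$. Write $x=px'=x'q$ with $|p|=|q|=m\alpha$.

In both cases $x^j\to^*p(x')^jq$ for all $j\ge2$, and induction applies. ∎

Write $\mathrm{nf}_\ell$ for the normal form under the rules of period at most $\ell$, and $\mathrm{nf}=\mathrm{nf}_\infty$. Words fixed by $\mathrm{nf}_\ell$ are *$\ell$-irreducible*. Equality of $\ell$-normal forms is a congruence $\sim_\ell$ contained in $\sim$. Points 2 and 3 give:

$$u\sim v\ \text{ and }\ \mathrm{nf}_\ell(u)\text{ contains no pump of period}>\ell\quad\Longrightarrow\quad u\sim_\ell v.\tag{1}$$

**Lemma 3.5.**

1. *Every factor of $\mathrm{nf}(u)$ is equivalent to a factor of $u$.*
2. *$\mathrm{nf}_\ell(u_1\cdots u_k)=v_1\cdots v_k$, where $v_i$ is a factor of $\mathrm{nf}_\ell(u_i)$, the first being a prefix and the last a suffix.*

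*Proof.* (1) After a step $prq\to psq$, a factor lies in $ps$, lies in $sq$, or contains $s$. In each case it is equivalent to a factor of $prq$.

(2) For $k=2$, first reduce $u_1$ and $u_2$. Every later redex straddles their boundary, and we delete the letters around that boundary. Then use induction on $k$. ∎

### 3.2. The Wall Lemma: Bounded rewriting is local

Let $\ell$ be finite. An *$\ell$-wall* is an $\ell$-irreducible word that has no period at most $\ell$, and has no pump of period at most $\ell$ as a prefix or suffix. A word is *$\ell$-solid* if its $\ell$-normal form contains an $\ell$-wall.

**Lemma 3.6 (Wall Lemma).**

1. *Let $k$ be an $\ell$-wall. Rules of period at most $\ell$ preserve $k$ as a prefix or suffix, and do not decrease its number of occurrences. If $uk$ and $kv$ are $\ell$-irreducible, so is $ukv$.*
2. *There is a computable $K_\ell$ such that every $\ell$-irreducible word of length at least $K_\ell$ contains an $\ell$-wall.*
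3. *Every factor of length at least $4\beta$ of a pump of period $\beta>\ell$ contains an $\ell$-wall.*

*Proof.* (1) A redex of period at most $\ell$ neither contains $k$ nor lies in it. Its overlap with $k$ is not a pump, hence is shorter than its reduct. The reduction therefore keeps that occurrence, and keeps distinct occurrences distinct.

(2) Every $\gamma^\infty$ contains a redex of period at most $|\gamma|$. By Lemma 3.1 and König's lemma, there is a $K'$ such that every $\ell$-irreducible word of length $K'$ has no period at most $\ell$, has a factor of length $3\ell$ not beginning with a cube, and has one not ending with a cube. Find $K'$ by search and take $K_\ell=3K'$.

(3) Take the part between the first good starting cut and the last good ending cut. It is longer than $2\beta$, so it has no period below $\beta$. ∎

Point 1 gives the following property, which we call *locality*. If $ve$ is $\ell$-irreducible and $e$ contains an $\ell$-wall, then
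$$\mathrm{nf}_\ell(veu)=v\cdot\mathrm{nf}_\ell(eu).$$
In particular, appending a word to an $\ell$-irreducible word alters at most its last $K_\ell$ letters. Also, $\mathrm{nf}_\ell$ is subsequential: a transducer only needs to store the current normal form from its last wall on.

We can now state the form that the Preservation Lemma of [2] takes here.

**Lemma 3.7.** *Let $\mathcal V$ be as in Theorem 1.2. A rational function $f$ is $(\mathcal V,\mathcal B_{n,m})$-continuous iff its domain is in $\mathcal V$ and $f(sut)\sim f(su't)$, whenever these are defined, for all words $s,t$ and all instances $u=u'$ of the defining identities.*

*Proof.* (If) The inverse image of a language of $\mathcal B_{n,m}$ is regular and satisfies the identities.

(Only if) By (1), the $\sim$-class of a word $w$ is its $\sim_\ell$-class for $\ell>|w|$. It is thus regular and belongs to $\mathcal B_{n,m}$. Apply continuity to these classes and to $B^*$. ∎

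### 3.3. The Genericity Lemma: Outputs without long repetitions

A track $\varphi$ is *unbounded* if $\mathrm{nf}(\varphi(z))$ takes infinitely many values as $z$ ranges over loops.

**Lemma 3.8 (Genericity Lemma).** *Take finitely many strongly connected graphs, each with a base vertex and finitely many unbounded tracks. There is a constant $C$ such that, for arbitrarily large $D$, one can choose two loops $w_1,w_2$ in each graph as follows. For each track $\varphi$ and $i\in\{1,2\}$,*
$$\varphi(w_i)\sim a\,X(\varphi,i)\,a',\qquad |a|,|a'|\le C,$$
*where $X(\varphi,i)$ is irreducible and has length at least $100D$. Call the pair formed by the graph and the index $i$ the* color *of $X(\varphi,i)$. Then:*

- *(G1) Every factor of period $\beta$ of an $X(\varphi,i)$ is shorter than $2\beta+C$.*
- *(G2) No word of length $D$ occurs twice in one $X(\varphi,i)$, or occurs in two of different colors.*

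*Proof.* We use the following observation twice.

**Fact 3.9.** *Let $(J_i)_{i\in\Sigma}$ be words, none a factor of another, such that $J_i$ has no period at most $|J_i|/4$. Suppose their occurrences in a word $X$, read from left to right, spell a square-free word. Then no pump in $X$ contains a $J_i$. If every factor of length $C$ contains a $J_i$, then $X$ satisfies (G1).*

Indeed, a factor of period $\beta$ cannot extend $2\beta$ letters beyond an occurrence of $J_i$ that it contains: the occurrences in two successive periods would spell a square. This gives (G1). It also bounds such a factor by $|J_i|+4\beta<8\beta$, which is too short for a pump.

(Step 1: Large periods.) Fix an unbounded track $\varphi$. Suppose the words $\mathrm{nf}(\varphi(z))$ contain only pumps of period at most $\ell$. They then equal $\mathrm{nf}_\ell(\varphi(z))$, and for some $z$ this word contains an $\ell$-wall. That wall occurs at least $j$ times in $\mathrm{nf}(\varphi(z^j))$. This is impossible, as the powers of a word fall into finitely many classes. So pumps of arbitrarily large period occur.

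A *post of size $g$* is a factor $Y$ of $\gamma^\infty$, for an admissible $\gamma$ of length $g$, such that $3g\le|Y|<4g$ and no cube of period less than $g$ is a prefix or suffix of $Y$. Every pump of period $g$ contains one.

By Lemma 3.5(1) and strong connectivity, there is a constant $C_0\ge1$ and there are posts $Y$ of arbitrarily large size with loops $\sigma_Y$ satisfying
$$\varphi(\sigma_Y)\sim aYa',\qquad |a|,|a'|\le C_0.$$
A factor of period $\beta$ that meets a post without lying inside it covers fewer than $4\beta$ of its letters, and fewer than $3\beta$ if $\beta<g$.

(Step 2: One track.) Choose such posts $Z_1,\dots,Z_7,Y$, with sizes satisfying $\delta_1>4C_0$, $\delta_{i+1}\ge2\delta_i$, and $g\ge50\delta_7$. The loop $\sigma_Y\sigma_{Z_i}\sigma_Y$ yields a factor $Y\kappa Z_i\kappa'Y$ with $|\kappa|,|\kappa'|\le2C_0$.

A redex of period $\beta$ in this word has length between $14\beta$ and $12\beta+4C_0$, so $\beta<2C_0$. It therefore contains no whole post, and has more than $m\beta$ letters in $\kappa$ or in $\kappa'$. We can reduce it there. Hence the normal form is
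$$J_i=Yb_iY,\qquad 3\delta_i\le|b_i|<5\delta_i\le g/10.$$
The lengths $|b_i|$ are distinct modulo $g$, so at most one $J_i$ has period $g$. Keep six that do not, and index them by $\Sigma$. For $v\in\Sigma^\lambda$, put
$$M(v)=Yb_{v_1}Y\cdots b_{v_\lambda}Y.$$
There is a loop $\sigma(v)$ of length $O(\lambda)$ with $\varphi(\sigma(v))\sim aM(v)a'$, where $a,a'$ do not depend on $v$.

We claim that the $J_i$ occur in $M(v)$ only as displayed. Call *stretch* the maximal factor of period $g$ around a displayed $Y$. These stretches are distinct, so any two share fewer than $g$ letters. Every occurrence of $Y$ overlaps a displayed one in at least $g$ letters. It thus lies in that stretch, shifted by a multiple of $g$.

The two copies of $Y$ in an occurrence of $J_i$ lie in different stretches. These are consecutive, as a stretch between them would be shorter than $2g+|b_i|$. If they surround $b_{v_t}$, then $|b_i|\equiv|b_{v_t}|\pmod g$, so $i=v_t$. Finally, the longest prefix of period $g$ of the occurrence ends where the first stretch ends. This fixes its position and proves the claim.

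By Fine and Wilf applied to $Y$, a period of $J_i$ at most $|J_i|/4$ would be a multiple of $g$, and would force $J_i$ to have period $g$. So Fact 3.9 applies to $M(v)$ for square-free $v$, with $C=13g$.

A pump in $M(v)$ is therefore shorter than $13g$, and has period less than $g$. It contains no $Y$, and so lies in some $J_i$. Thus $M(v)$ is irreducible and has no pump as a prefix or suffix. By (G1), for large $\lambda$ it has no period at most $|M(v)|/3$.

(Step 3: All tracks of a graph.) Let $\sigma_1,\dots,\sigma_c$ be the maps of Step 2 for the tracks of one graph. For $i\in\Sigma$, put
$$\rho_i=\sigma_1(v_{i,1})\cdots\sigma_c(v_{i,c}),$$
with independent random square-free words of length $\lambda$. For the $j$-th track $\varphi$, write $\varphi(\rho_i)\sim a_iM_ia_i'$, where $M_i=M(v_{i,j})$. All these words have length $O(\lambda)$, and only $M_i$ depends on $v_{i,j}$. For $i\ne k$, let
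$$E_{ik}=\mathrm{nf}(M_ia_i'a_kM_k).$$

With probability tending to $1$, the following holds for every track and all $k,k'\ne i$: neither the first nor the last third of $M_i$ occurs in
$$\mathrm{nf}(a_i'a_kM_k),\qquad \mathrm{nf}(M_ka_k'a_i),\qquad\text{or}\qquad E_{kk'}.$$
Indeed, these words are independent of $M_i$ and have $O(\lambda^2)$ factors, whereas a third of $M_i$ determines a factor of $v_{i,j}$ of length $\Omega(\lambda)$. Fix a successful choice.

The word $E_{ik}$ begins with $M_i$, since the overlap of a redex with this prefix is never a pump. Likewise it ends with $M_k$. Another occurrence of $M_i$ would be shifted by more than $|M_i|/3$. By Lemma 3.5(2), its last third would lie in $\mathrm{nf}(a_i'a_kM_k)$, which is excluded. So the prefix and the suffix are the only occurrences of words $M_{k'}$ in $E_{ik}$.

For square-free $v$ of length $\Lambda\ge2$, glue the words $E_{v_tv_{t+1}}$ along the $M_{v_t}$ to obtain $X(v)$. Then
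$$\varphi(\rho_{v_1}\cdots\rho_{v_\Lambda})\sim a_{v_1}X(v)a'_{v_\Lambda}.$$
Every factor of $X(v)$ either contains a displayed $M_i$ or lies in some $E_{ik}$. Hence the occurrences of the $M_i$ spell $v$. By Fact 3.9, $X(v)$ is irreducible and satisfies (G1) with a constant independent of $v$.

(Step 4: Colors.) Take an independent random square-free $v$ of length $\Lambda$ for each color, and let $D=\lfloor\sqrt\Lambda\rfloor$. Each $X(v)$ has length $\Theta(\Lambda)$. Each of its factors of length $D$ determines a factor of $v$ of length $\Omega(D)$. Thus (G2) holds with probability tending to $1$. ∎

### 3.4. The Uniformity Lemma: Bounding the periods

Call a word *$C$-thin* if it has the form $aXa'$, with $|a|,|a'|\le C$ and $X$ an irreducible word satisfying (G1). By Lemma 3.5(2), a factor of period $\beta$ of its $\ell$-normal form is shorter than $2\beta+3C$.

**Lemma 3.10 (Uniformity Lemma).** *Consider the paths $\pi$ between two fixed vertices of a graph with $N$ vertices. Let $\varphi,\psi$ be tracks with labels of length at most $\mu$, and let $\ell\ge6C+2N\mu$. There is a $T$ such that, for all $C$-thin words $x,y,x',y'$, if*
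$$x\varphi(\pi)y\sim x'\psi(\pi)y'$$
*for all $\pi$ of length at most $T$, then this holds with $\sim_\ell$ for all $\pi$.*

*Proof.* We use the exchange argument familiar from equivalence testing of transducers. If $u_iv_j=u_i'v_j'$ holds for three of the four pairs $i,j\in\{0,1\}$, then it holds for the fourth, by cancellation in the free group.

Let $\pi$ be a shortest path for which $\sim_\ell$ fails, and let the subsequential transducer for $\mathrm{nf}_\ell$ have $Q$ states. After each prefix of $\pi$, record the vertex and the states reached on the two sides. If a record occurred three times, we could delete either or both of two cycles, and exchange would contradict minimality. So $|\pi|\le T:=2NQ^2$.

The two sides are then $\sim$-equivalent. By (1), each of their $\ell$-normal forms contains a pump of some period $\beta>\ell$.

Write $\pi=\pi_1\pi_2\pi_3$ with $|\pi_1|,|\pi_3|\le N$, both equal to $N$ unless $\pi_2$ is empty. In the factorization of Lemma 3.5(2), the thin words and the outputs of $\pi_1,\pi_3$ supply fewer than $5\beta$ letters of the pump. So $\varphi(\pi_2)$ and $\psi(\pi_2)$ are both $\ell$-solid, by Lemma 3.6(3).

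By locality, each normal form is now a word depending only on $\pi_1$ followed by one depending only on $\pi_3$. Both $\pi_1$ and $\pi_3$ contain a cycle, so exchange again contradicts minimality. ∎

## 4. Intermezzo: Separation does not suffice

*Proof of Theorem 1.3.* Let $p_i$ be the $i$-th prime, and let $e_i\in\{1,2,\dots,\infty\}$ be the running time of the $i$-th Turing machine on the empty input. Call $N$ *allowed* if its $p_i$-adic valuation is at most $e_i$ for all $i$. This is decidable. Let $\mathcal V$ consist of the languages in which membership depends only on the letter counts modulo an allowed number. Allowed numbers are closed under divisors and least common multiples, so $\mathcal V$ is a variety.

(Separation.) By Parikh's theorem [11], it suffices to decide whether two linear subsets of $\mathbb N^A$ are disjoint modulo some allowed $N$. Let $G$ be the quotient of $\mathbb Z^A$ by the subgroup generated by all their periods, and let $v\in G$ be the difference of their base points. Disjointness means $v\notin NG$. If $v$ has infinite order, a large prime works. Otherwise it suffices to test the allowed divisors of the order of the torsion subgroup of $G$.

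(Continuity.) Let $f_i(a^k)=a^{\lfloor k/p_i\rfloor}$. Its inverse turns a condition modulo $N$ into one modulo $p_iN$, so $f_i$ is continuous if $e_i=\infty$. If $e_i$ is finite, the inverse image of $(a^{p_i^{e_i}})^*$ has least modulus $p_i^{e_i+1}$, which is not allowed. ∎

## 5. Deciding continuity for Burnside varieties

### 5.1. From transducers to systems

A *system* has finitely many variables, each ranging over the paths between two fixed vertices of its own graph, and two expressions $W,W'$. These are products of constant words and *terms* $\varphi(z)$, where $\varphi$ is a track for the variable $z$. We name each term by its track. We require that
$$W=W_1\cdots W_n,\quad\text{with no variable occurring twice in one }W_i.\tag{2}$$

The system is *valid* if $W\sim W'$ under all valuations. It is *looping* if each variable ranges over the loops of a strongly connected graph. A valuation is *$(L,H)$-long* if $|\mathrm{nf}_L(\varphi(z))|\ge H$ for every term.

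**Proposition 5.1.** *There is a semi-decidable notion of a looping system being* certified at $(L,H)$ *such that:*

1. *If a system is certified at $(L,H)$, then $W\sim W'$ under all $(L,H)$-long valuations.*
2. *Every valid looping system is certified at some $(L,H)$.*

We first deduce the main results.

*Proof of Theorems 1.1 and 1.2.* Apply Lemma 3.7. Its condition on the domain is decidable. For each identity $I=I'$, fix the states visited between successive variables by the accepting runs on $sIt$ and $sI't$. Each variable then ranges over paths in a product of copies of the transducer, with one track per occurrence. This reduces continuity to the validity of finitely many systems.

Invalidity is semi-decidable by the Normal Form Lemma. We show that validity is semi-decidable too.

Every path is a simple path with loops inserted at its vertices. So a system is equivalent to finitely many looping systems, in which each variable is replaced by several variables with the same number of occurrences.

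Now take a looping system certified at $(L,H)$. It remains to consider the valuations with $\mathrm{nf}_L(\varphi(z))=k$, for some term and some word $k$ shorter than $H$. Each such condition on $z$ is regular, so we can impose it using a product graph and replace the term by $k$. We then decompose $z$ into loops again. This gives finitely many looping systems, all valid iff the original one is.

In each of them, $z$ has been replaced by variables with fewer occurrences; variables that no longer occur are dropped. By induction on the multiset of occurrence counts, every valid looping system has a finite tree of such certifications. These trees can be enumerated. ∎

The rest of this section proves Proposition 5.1.

### 5.2. The Alignment Lemma

List the variables of the terms of $W$ and of $W'$ from left to right. The system is *flat* if the two lists agree. It is *periodic* if they are
$$P\,\Gamma^nS\qquad\text{and}\qquad P\,\Gamma^{n+j}S,$$
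where $j$ is a positive multiple of $m$, and $\Gamma$ is a nonempty list of distinct variables absent from $P$ and $S$. This decomposition is unique.

In a flat system, terms at the same position are *partners*. In a periodic system, partners are the terms at the same position in $P$ or in $S$, and all terms with the same variable of $\Gamma$.

A *junction* $(\varphi,\kappa,\varphi')$ consists of two consecutive terms and the constant between them. The ends of an expression also count as junctions; everything attached to a missing term is omitted. Two junctions *correspond* if their left terms are partners and their right terms are partners.

Given words $x_\theta,y_\theta$ for every term $\theta$, the *block* of a junction on loops $z,z'$ is
$$x_\varphi\,\varphi(z)\,\kappa\,\varphi'(z')\,y_{\varphi'}.$$
These words form an *alignment at level $\ell$* if:

- (A1) $x_\varphi\varphi(z)y_\varphi\sim_\ell x_\psi\psi(z)y_\psi$ for all partners $\varphi,\psi$ and all loops $z$.
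- (A2) Corresponding junctions have $\sim_\ell$-equivalent blocks on all $z,z'$.

An alignment does not ensure that $W$ contains $n$ complete periods. For example, deleting the first letter of the input leads to $W=z(az)^{n-1}$ and $W'=z(az)^{n+m-1}$. These are aligned, but inequivalent when $z$ has no $a$.

We therefore single out three junctions of $W$ in a periodic system: the one entering the first copy of $\Gamma$, the one between the first two copies, and the one leaving the last copy. Their blocks form a *triple*
$$\begin{aligned}
b_-&=x_{\varphi_-}\varphi_-(z_-)\,\kappa_-\,\psi'(z')\,y_{\psi'},\\
b&=x_\varphi\,\varphi(z)\,\kappa\,\varphi'(z')\,y_{\varphi'},\\
b_+&=x_\psi\,\psi(z)\,\kappa_+\,\varphi_+(z_+)\,y_{\varphi_+}.
\end{aligned}\tag{3}$$
Here $\varphi,\psi$ are partners, as are $\varphi',\psi'$. A triple of words *splits at level $L$* if, for some words $c,c',s,s'$,
$$b_-\sim_Ls'c',\qquad b\sim_Lcc',\qquad b_+\sim_Lcs.$$

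**Lemma 5.2 (Alignment Lemma).** *A valid looping system whose tracks are all unbounded is flat or periodic. Moreover, there is an $\ell$ such that, for every $T$ and all loops given by the Genericity Lemma with $D$ large enough, one can factor each $X(\theta,i)$ as $X^0X^1$ so that:*

1. *$|X^0|,|X^1|\ge30D$. The first $D$ letters of $X^1$, called the* anchor, *are the same for partners.*
2. *An alignment at level $\ell$ is obtained by taking $x_\theta=X^1a'$ from $\theta(w_1)\sim aX^0X^1a'$, and $y_\theta=aX^0$ from the corresponding factorization of $\theta(w_2)$.*
3. *In the periodic case, if the loops in (3) have length at most $T$ and $\mathrm{nf}_L(b)$ contains no pump of period greater than $L$, then the triple splits at level $L$.*

*Proof.* Conditions (A1) and (A2) have the form treated in the Uniformity Lemma. For (A2), join the base vertices of the two graphs by an edge carrying the constants. The proposed words $x_\theta,y_\theta$ are $C$-thin. We may thus fix $\ell$ and enlarge $T$ so that it suffices to prove (A1) and (A2) with $\sim$, for loops of length at most $T$.

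(Step 1: Tests.) A *test* gives each variable a value $z_0w_1z_1w_2z_2$ or $z_0w_2z_1w_1z_2$, with loops $z_i$ of length at most $T$. Under a test,
$$W\sim g_0X_1g_1\cdots X_rg_r.$$
Consecutive $X_i$ have different colors, and $|g_i|\le T'$ for a constant $T'$ independent of $D$. Put $h=T'+2C$ and take $D\ge\max(T',K_h)$. Let $U$ be the $h$-normal form of this product, and define $U'$ from $W'$ in the same way.

By locality and Lemma 3.5(2), these words consist of *pieces* separated by gaps of length at most $T'$. Each piece is an $X_i$ with at most $D$ letters removed at each end. The *core* of a factor is obtained by removing $2D$ letters at each end.

**Fact 5.3.** *Let $f$ be a factor of a piece, with $|f|\ge5D$. The core of any occurrence of $f$ in $U$ or $U'$ lies in a piece of the same color. Distinct occurrences in one word use distinct pieces.*

Indeed, by (G2), the occurrence shares fewer than $D$ letters with each piece of another color, and gaps have length at most $D$. The last assertion also follows from (G2).

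Call a pump *giant* if its period exceeds $h$. A giant pump in $U$ of period $\beta$ contains a whole piece, as otherwise (G1) would make it shorter than $4\beta+2C+T'<5\beta$. By (G2), it follows that $\beta>97D$.

(Step 2: Giant pumps in $U$.) Suppose $U$ has a giant pump. Choose one of least period $\beta$, with root $\gamma$, and let $R$ be the maximal factor of period $\beta$ around it.

Pumps of smaller period in $\gamma^\infty$ are shorter than $2\beta$. They occur in $R$, and so have period at most $h$. Trimming therefore cannot enter an $h$-wall, and removes fewer than $D$ letters at each end. Every pump with root $\gamma$ is thus longer than $n\beta-2D$.

Each piece meets $R$ in fewer than $\beta+D$ letters, so some piece, say the $i$-th, starts between $\beta$ and $3\beta$ letters into $R$. The core of its translate by $\beta$ lies in some piece $i+d$, with $d\ge2$. This piece starts within $2D$ of the translate: if it started earlier, it would contain a copy of $D$ letters of piece $i-1$.

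Call *tiles* the translates of pieces $i,\dots,i+d-1$ by all multiples of $\beta$. Consecutive tiles have different colors, with gaps of at most $3D$ and overlaps of at most $2D$. Number them from left to right so that $\tau_1,\dots,\tau_e$ are those meeting $R$ in at least $5D$ letters.

By Fact 5.3, the cores of these intersections lie in $e$ consecutive pieces, their *hosts*. By (2), each color has at most $n$ pieces, so $e\le nd$. Hence $R$ starts less than $5D$ before the end of $\tau_0$, and ends less than $5D$ after the start of $\tau_{nd+1}$. In particular,
$$n\beta-2D<|R|<n\beta+13D.$$
It follows that $R$ contains no redex of period $\beta$. Also, each pump of period $\beta$ in $R$ covers $\tau_1,\dots,\tau_{nd}$, except for at most $7D$ letters at each end.

Thus $e=nd$. The $d$ colors are distinct, and the hosts comprise all $n$ pieces of each of them. The first host comes from $W_1$ and the last from $W_n$, so $R$ contains all pieces from $W_2,\dots,W_{n-1}$. As it contains both pieces of each term of $W_2$, the hosts make up whole terms.

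Let $t$ be any giant pump in $U$, of period $\beta'\ge\beta$. Some factor of length $5D$ of a piece has twelve consecutive translates by $\beta'$ in $t$. Their cores come from distinct $W_i$, so at least ten lie in $R$. By Fine and Wilf, $\beta'=\beta$ and $t$ lies in $R$. In particular, $U$ is irreducible.

(Step 3: Comparing $U$ and $U'$.) If $U$ has no giant pump, then $U'=U$ by (1). Otherwise $U'\to^*U$, using rules of period at most $\beta$ by Lemma 3.4(2). These rules have period greater than $h$. Indeed, such a rule preserves $h$-irreducibility, since a newly created redex must contain the whole reduct.

Let $U_j$ be $U$ with $R$ lengthened by $j$ periods. A pump of period in $(h,\beta]$ in $U_j$ must have period $\beta$ and lie in the lengthened factor. Otherwise it would meet that factor in fewer than $2\beta$ letters, and would occur in the same way in $U$, contradicting Step 2. Reading the reduction backwards gives $U'=U_j$ for a multiple $j$ of $m$.

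If $U'=U$, Fact 5.3 matches their pieces in order, and the system is flat. If $j>0$, the lengthened factor has $(n+j)d$ consecutive hosts. The other pieces are matched within the common prefix and the common suffix of $U$ and $U'$. The system is then periodic.

(Step 4: Anchors.) In each class of partners choose a term $\theta$ of $W$, lying in $W_2$ if its variable is in $\Gamma$. Take the central $D$ letters of $X(\theta,i)$ as the anchor. In every test, the matching above and the translations by $\beta$ carry it into each partner's piece, at least $30D$ from its ends. By (G2), its position there does not depend on the test. This proves point 1.

*Mark* the cut just before each anchor. Factors of $U$ and $U'$ between corresponding consecutive marks are equal, as are those before the first mark and those after the last. By locality, each is the $h$-normal form of the corresponding factor before reduction. Values $w_1zw_2$ now give (A1), and values $z'w_2w_1z$ give (A2). This proves point 2.

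(Step 5: Splitting.) The four loops in (3) can be placed at distinct ends of variables, since the variables of $\varphi_-$ and $\varphi_+$ are not in $\Gamma$. So one test realizes all three blocks. Their normal forms are factors of $U$ between marks, and $\hat b:=\mathrm{nf}(b)$ equals $\mathrm{nf}_L(b)$.

The pump of Step 2 is trimmed from a factor of $\gamma^\infty$ of length at least $n\beta$. Write this factor as $c'Mc$, where $M$ runs from the mark in the first host to that in the last. By the bounds of Step 2, $c'$ is a suffix of $\hat b$ and $c$ is a prefix. Since $|M|=n\beta-|\hat b|$, we have $|c|+|c'|\ge|\hat b|$.

The pumps used to trim on the left have period at most $h$, hence length less than $K_h$. They lie in $c'$, so their periods are at most $L$. Let $c''$ be what remains of $c'$. As in Lemma 3.3(3), $c''\sim_Ls'c'$ for some $s'$.

Now $c''$ is a suffix of $\mathrm{nf}(b_-)$. It contains no pump of period greater than $L$, so it remains a suffix when the reductions of such periods leading from $\mathrm{nf}_L(b_-)$ to $\mathrm{nf}(b_-)$ are undone. Thus $b_-$ ends with $c'$ up to $\sim_L$. Symmetrically, $b_+$ begins with $c$. Shortening $c$ until $cc'=\hat b$ gives point 3. ∎

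### 5.3. The Splitting Lemma

It remains to bound the level of splitting, and to reduce splitting to finitely many cases. Fix a level $L$ and put $K=K_L$. By Lemma 3.5(2), in a splitting we may always assume $cc'=\mathrm{nf}_L(b)$.

**Lemma 5.4.** *At level $L$:*

1. *If $ve$ is $L$-irreducible and $e$ contains an $L$-wall, then $(b_-,veu,veu')$ splits iff $(b_-,eu,eu')$ does.*
2. *If $e$ is $L$-irreducible and $|e|\ge|b|+3K$, then $(veu,b,b_+)$ splits iff $(eu,b,b_+)$ does.*
3. *Given an alignment at level $L$, let $z=z_1z_2$ with $\varphi(z_2)$ and $\psi(z_2)$ both $L$-solid. Whether (3) splits does not change when $z_1$ is replaced by a path with the same endpoints.*

*Proof.* The "if" parts of (1) and (2) are immediate.

(1) Let $ve_1$ be the prefix of $ve$ ending with the wall. It is a prefix of the normal forms of both $veu$ and $veu'$. We may therefore lengthen $c$ until it begins with $ve_1$. Locality then cancels $v$.

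(2) The normal forms of $veu$ and $eu$ share a suffix of length at least $|e|-2K\ge|c'|+K$. By locality, $\mathrm{nf}_L(s'c')$ has a suffix of length at most $|c'|+K$ that is $\sim_L$-equivalent to a word ending with $c'$.

(3) Cutting at the walls $k,k'$, write
$$\mathrm{nf}_L(x_\varphi\varphi(z))=vkq,\qquad \mathrm{nf}_L(x_\psi\psi(z))=v'k'q',$$
where only $v,v'$ depend on $z_1$. By (A1), $vk\rho=v'k'\rho'$ for words $\rho,\rho'$ independent of $z_1$. Up to symmetry, $v'k'=vko$ with $o$ independent of $z_1$. Now cancel $v$ using (1). ∎

Fix an alignment at level $L$, and put $H_0=K+\max_\theta\max(|x_\theta|,|y_\theta|)$. Set $H=2H_0+7K+|\kappa|$, omitting $|\kappa|$ in the flat case. Consider an $(L,H)$-long valuation.

For each class of partners, write the common normal form in (A1) as $x\chi y$, with $|x|=|y|=H_0$. By locality, each $\theta$ in the class satisfies
$$\mathrm{nf}_L(\theta(z))=p_\theta\chi q_\theta,\qquad x_\theta p_\theta\sim_Lx,\qquad q_\theta y_\theta\sim_Ly,\tag{4}$$
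with $|p_\theta|,|q_\theta|\le H_0+K$. In particular, $|\chi|\ge5K$.

In the periodic case, let $e$ be the last $K$ letters of $\chi$ for the last variable of $\Gamma$, and $e'$ the first $K$ letters of $\chi$ for its first variable. Let $e_-$ be the last $H$ letters of $\mathrm{nf}_L(\varphi_-(z_-))$, and $e_+$ the first $H$ letters of $\mathrm{nf}_L(\varphi_+(z_+))$. The *local triple* of the valuation is
$$\big(e_-\kappa_-p_{\psi'}e',\quad e\,q_\varphi\kappa p_{\varphi'}e',\quad e\,q_\psi\kappa_+e_+\big).$$

By (4) and Lemma 5.4(1,2), the triple (3) splits iff the local triple does. The local triple is determined by the first and last $H$ letters of the words $\mathrm{nf}_L(\theta(z))$. Since $\mathrm{nf}_L$ is subsequential, the finite set of local triples is computable.

**Lemma 5.5 (Splitting Lemma).** *Take a valid periodic looping system with unbounded tracks, and an alignment at level $\ell$. For every large enough $L$, all local triples split at level $L$.*

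*Proof.* (Step 1: Choosing $L$.) Every path extends to a loop by boundedly many edges at each end. By (A1) and locality at level $\ell$, there is thus a constant $C_1$ with the following property. For partners $\theta,\theta'$ and any path $\pi$, the $\ell$-normal forms of $\theta(\pi)$ and $\theta'(\pi)$ are obtained from a common word $\xi(\pi)$ by adding at most $C_1$ letters at each end.

Let $N$ bound the numbers of vertices and $\mu$ the lengths of labels. Take
$$L\ge\ell+6C+4C_1+2N\mu+|\kappa|.$$
Suppose the local triple of some long valuation does not split. Let $T$ bound the lengths of its loops. Apply the Alignment Lemma with this $T$ and with $D\ge H_0+C$. This gives loops $w_1,w_2$ and a second alignment $\tilde x_\theta,\tilde y_\theta$. Its level is independent of $T$, so we may assume that it is at most $L$.

(Step 2: Changing the alignment.) Write $\theta(w_1)\sim aX^0X^1a'$. By (1), this holds with $\sim_L$. Hence
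$$\mathrm{nf}_L(x_\theta\theta(w_1)y_\theta)=\mathrm{nf}_L(x_\theta aX^0)\cdot\mathrm{nf}_L(X^1a'y_\theta).$$
This word is the same for all partners, and its second factor begins with the anchor. By (G2), the anchor has only one occurrence at distance at least $D$ from both ends. So the first factor $v$ is also the same for all partners, and
$$x_\theta\theta(w_1)\sim_Lv\tilde x_\theta.$$
The mirror statement holds for $w_2$.

If the triple for the second alignment split, then so would the triple for the first alignment on the loops $w_1z_-$, $w_1z$, $z'w_2$, $z_+w_2$. Lemma 5.4 lets us remove these added loops, contradicting our assumption. So the triple for the second alignment does not split.

(Step 3: A shortest failure.) Keep $z_-,z_+$ fixed. Among loops $z,z'$ of length at most $T$ for which this triple does not split, choose a pair of least total length. By Lemma 5.2(3), the $L$-normal form of the middle block contains a pump of period $\beta>L$.

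Write $z=z_1z_2$ with $|z_1|=\min(N,|z|)$, and symmetrically $z'=z_2'z_1'$. Apply Lemma 3.5(2). The two thin words and all bounded words supply fewer than $5\beta$ letters of the pump, which is longer than $13\beta$. So one of $\mathrm{nf}_L(\xi(z_2))$ and $\mathrm{nf}_L(\xi(z_2'))$ supplies at least $4\beta$ letters, say the first.

By the Wall Lemma, $\varphi(z_2)$ and $\psi(z_2)$ are both $L$-solid. Then $z_2$ is nonempty, so $z_1$ contains a cycle. By Lemma 5.4(3), deleting it gives a shorter failure, a contradiction. ∎

### 5.4. Certificates

*Proof of Proposition 5.1.* Call a looping system certified at $(L,H)$ if one of the following holds:

- It has no $(L,H)$-long valuation.
- It is flat or periodic and has an alignment at level $L$, with $H$ defined as in Section 5.3. In the periodic case, all its local triples split at level $L$.

The first condition is decidable. For given words $x_\theta,y_\theta$, conditions (A1) and (A2) are equalities of rational functions. Splittings of the finitely many local triples can be found by search. So certification is semi-decidable.

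(Point 1.) Take a long valuation and factor every term as in (4). Between consecutive words $\chi,\chi'$ lies a connecting word $u=q_\varphi\kappa p_{\varphi'}$. If $u'$ is the connecting word of a corresponding junction, then (A2) and locality give
$$\chi u\chi'\sim_L\chi u'\chi'.$$
The same holds at the ends of the expressions. We can thus replace connecting words by corresponding ones, one at a time. This proves $W\sim W'$ in the flat case.

In the periodic case, it gives words $F,M,F'$ such that
$$W\sim Fe'M(eue'M)^{n-1}eF',\qquad W'\sim Fe'M(eue'M)^{n+j-1}eF'.$$
Here $eue'$ is the middle word of the local triple, $Fe'$ ends with its first word, and $eF'$ begins with its third. A splitting gives $Fe'\sim F_0c'$, $eue'\sim cc'$, and $eF'\sim cF_0'$. Therefore
$$W\sim F_0(c'Mc)^nF_0'\sim F_0(c'Mc)^{n+j}F_0'\sim W'.$$

(Point 2.) If some track $\varphi$ is bounded, take $L=H$ greater than every $|\mathrm{nf}(\varphi(z))|$. By (1), there is no long valuation. Otherwise apply the Alignment Lemma and, in the periodic case, the Splitting Lemma. ∎

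## 6. Discussion

We showed that continuity is decidable for every Burnside variety with $n\ge15$, and that its decidability cannot in general be derived from that of separation. Two directions remain.

First, we have not settled the range $2\le n\le14$. In particular, we neither prove nor refute the conjecture of [2] for $x^2=x^3$. The full bound $n\ge15$ is used in the Genericity and Splitting Lemmas, and we do not claim that it is optimal. The case $n=2$ has an additional difficulty. The function sending $a^k$ to $u$ for $k\le2$ and to $v$ otherwise is $\mathcal B_{2,1}$-continuous iff $u=v$ holds in all finite monoids satisfying $x^2=x^3$. An algorithm would thus solve the finite version of a word problem raised by Brzozowski; see [13] for partial results on that problem.

Second, our procedure runs two searches in parallel and gives no complexity bound. It also relies on condition (2), which limits each variable to $n$ occurrences on one side. Removing this condition would allow arbitrary identities on the input, and would be a step towards two-way transducers.

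## References

1. J. Berstel. *Transductions and Context-Free Languages*. Teubner, 1979.
2. M. Cadilhac, O. Carton, and C. Paperman. Continuity of functional transducers: A profinite study of rational functions. *Log. Methods Comput. Sci.* 16(1):24, 2020.
3. M. Cadilhac, A. Krebs, M. Ludwig, and C. Paperman. A circuit complexity approach to transductions. In *MFCS*, 2015.
4. A. de Luca and S. Varricchio. On non-counting regular classes. In *ICALP*, LNCS 443, 74–87, 1990.
5. A. P. do Lago. On the Burnside semigroups $x^n=x^{n+m}$. *Internat. J. Algebra Comput.* 6, 1996.
6. A. P. do Lago and I. Simon. Free Burnside semigroups. *RAIRO Theor. Inform. Appl.* 35:579–595, 2001.
7. V. S. Guba. The word problem for the relatively free semigroup satisfying $T^m=T^{m+n}$ with $m\ge3$. *Internat. J. Algebra Comput.* 3:335–347, 1993.
8. M. Lothaire. *Combinatorics on Words*. Cambridge University Press, 1997.
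9. J. McCammond. The solution to the word problem for the relatively free semigroups satisfying $T^a=T^{a+b}$ with $a\ge6$. *Internat. J. Algebra Comput.* 1, 1991.
10. F. Mignosi, A. Restivo, and S. Salemi. Periodicity and the golden ratio. *Theoret. Comput. Sci.* 204, 1998.
11. R. Parikh. On context-free languages. *J. ACM* 13, 1966.
12. J.-É. Pin and P. V. Silva. A topological approach to transductions. *Theoret. Comput. Sci.* 340, 2005.
13. A. N. Plyushchenko and A. M. Shur. Almost overlap-free words and the word problem for the free Burnside semigroup satisfying $x^2=x^3$. arXiv:1102.4315, 2011.
14. C. Reutenauer and M.-P. Schützenberger. Variétés et fonctions rationnelles. *Theoret. Comput. Sci.* 145, 1995.
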